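# An elementary proof of the uniform hyperbolicity of rank-two automorphism orbit graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khan proved that the automorphism orbit graphs of the free group of rank two, taken modulo signed permutations, are trees of edges and triangles. He deduced the sharp hyperbolicity constants $3/4$, $2$ and $5/2$. We give a short, self-contained proof of the full theorem. Order cyclic words by length, and break ties by the sum of the squares of their syllable lengths. The structure theorem then follows by considering a highest vertex on a cycle. The bounds $2$ and $5/2$ both follow from one lemma on induced cycles.

## 1. Introduction

### The theorem

Let $F_2=\langle a,b\rangle$, and write $A=a^{-1}$, $B=b^{-1}$. We identify conjugacy classes with *cyclic words*, that is, cyclically reduced words up to rotation. The length of a cyclic word $w$ is $|w|$. Let $\Pi$ be the group of eight signed permutations of the basis. The four *shifts* are $\psi_a^{\pm1}$ and $\psi_b^{\pm1}$, where
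$$\psi_a:(a,b)\mapsto(ab,b),\qquad \psi_b:(a,b)\mapsto(a,ba).$$
Up to inner automorphisms, the shifts and signed permutations are the elementary Whitehead automorphisms.

The simple graph $\Omega$ has the cyclic words as its vertices. Two distinct vertices are adjacent if a shift or a signed permutation takes one to the other. The $\Pi$-orbits are cliques in $\Omega$, called *fibres*. Collapsing the fibre of each $w$ to a vertex $w^*$, and discarding loops and parallel edges, gives the graph $\Omega^*$. The component $\Omega_a$ of $\Omega$ containing $a$ is the *primitive orbit*.

A connected graph $Y$ carries its intrinsic path metric with edges of length one. Points in the interiors of edges are included, and may be corners of triangles. Let $\delta(Y)$ be the least $\delta$ such that each side of each geodesic triangle lies within distance $\delta$ of the union of the other two sides.

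Cycles are always simple. A *tree of edges and triangles* is a connected graph whose blocks are edges and triangles, a single vertex being allowed. Equivalently, it is a connected graph in which every cycle has length three. Indeed, any two vertices of a 2-connected graph lie on a common cycle, so the latter condition makes every block complete, with at most three vertices.

**Theorem** (Khan [1, Theorem 1.1]).

1. *Every component of $\Omega^*$ is a tree of edges and triangles.*
2. *If $Y$ is a component of a vertex-induced subgraph of $\Omega^*$, then $\delta(Y)=0$ if $Y$ is a tree, and $\delta(Y)=3/4$ otherwise.*
3. *Every component of $\Omega$ has $\delta\le2$. Every component of a vertex-induced subgraph of $\Omega$ has $\delta\le5/2$. Moreover, $\delta(\Omega_a)=2$, and $\Omega_a$ has a ten-vertex induced subgraph with $\delta=5/2$.*

### Previous work

The only earlier proof we know is that of [1]. It identifies $\operatorname{Out}(F_2)$ with $\operatorname{GL}_2(\mathbb Z)$ and with the extended mapping class group of the punctured torus. It describes the stabilizers of conjugacy classes using filling curves and Dehn twists (compare [2]), and then analyses the quotients of a Bass–Serre tree by these stabilizers.

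The bounds in part 3 are obtained in [1] by a case analysis of how a geodesic passes through the fibres. Khan also observes that induced cycles of $\Omega$ have length at most six. Hence the bound $5/2$, though not the bound $2$, follows from the chordality estimate of Bermudo, Carballosa, Rodríguez and Sigarreta [3]; see also [4]. The value $3/4$ for graphs whose cycles are triangles is known [5].

Earlier combinatorial work describes the subgraphs on words of a fixed length [6] or of minimum length [7].

### What is new

The statement is Khan's, and our contribution is the proof. It has two main ingredients.

- **A height function with no peaks, even weak ones** (Lemma 2). This is a short calculation with exponents that treats all words alike. It removes the need for stabilizers, surface topology, Bass–Serre theory and the isomorphism $\operatorname{Out}(F_2)\cong\operatorname{GL}_2(\mathbb Z)$.
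- **One metric lemma for both upper bounds** (Lemma 3). It is a variant of the chordality bounds of [3, 4], in which an induced cycle is measured by its diameter in the ambient graph instead of by its length. This change yields the bound $2$ with no further case analysis.

Examining a highest vertex is the idea of peak reduction, which goes back to Whitehead [8], but we do not use Whitehead's theorem. The length formula (4) below is a known count of two-letter subwords [7, 9]. We take from [1] the triangle relation among the shifts, the observation about induced cycles, and the shape of the ten-vertex example. All of these are proved below, and no step depends on a cited result.

## 2. The structure of $\Omega^*$

### Cells

Automorphisms are composed from right to left and are regarded as maps on cyclic words, so inner automorphisms are trivial. Put
$$\Sigma_+=\{\psi_a,\psi_b\},\qquad \Sigma_-=\{\psi_a^{-1},\psi_b^{-1}\}.$$
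A *cell* is a set of vertices of $\Omega^*$ of the form
$$C_\varepsilon(w)=\{w^*\}\cup\{(\sigma w)^*:\sigma\in\Sigma_\varepsilon\},\qquad \varepsilon\in\{+,-\}.$$
It has at most three elements. Cells that are equal as sets are regarded as the same cell.

**Lemma 1.** *The cells containing $w^*$ are exactly $C_+(w)$ and $C_-(w)$, which may coincide. Their union consists of $w^*$ and its neighbours.*

*Proof.* The group $\Pi$ is generated by the involutions $\theta:(a,b)\mapsto(b,a)$ and $\iota:(a,b)\mapsto(a,B)$. Let $\rho\in\Pi$ be the map $(a,b)\mapsto(b,A)$. Then
$$\theta\psi_a\theta=\psi_b,\qquad \iota\psi_a\iota=\psi_a^{-1},\qquad \iota\psi_b\iota=\psi_b^{-1},\qquad \rho\psi_b=\psi_b^{-1}\psi_a. \tag{1}$$
The first two identities hold exactly. The two sides of the third send $(a,b)$ to $(a,Ab)$ and $(a,bA)$. The two sides of the fourth send it to $(b,Ab)$ and $(abA,bA)$. In both cases the results differ by conjugation by $a$.

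By the first three identities, conjugation by $\Pi$ preserves the partition $\{\Sigma_+,\Sigma_-\}$ and is transitive on the four shifts. Hence the unordered pair $\{C_+(w),C_-(w)\}$ depends only on $w^*$. This gives the second assertion.

Now write $\Sigma_\varepsilon=\{\sigma,\mu\}$, in either order. Conjugating the fourth identity by a suitable element of $\Pi$ gives $\mu^{-1}\sigma\in\Pi\mu$. Therefore
$$C_{-\varepsilon}(\sigma w)=\{(\sigma w)^*,\ w^*,\ (\mu^{-1}\sigma w)^*\}=C_\varepsilon(w).$$
So any cell containing a vertex $u^*$ is one of $C_\pm(u)$, which is the first assertion. ∎

### The effect of a shift

A cyclic word that is not a power of $b$ can be written as
$$w=a^{e_1}b^{n_1}\cdots a^{e_k}b^{n_k},\qquad k\ge1,\quad e_i=\pm1,\quad n_i\in\mathbb Z. \tag{2}$$
Indices are taken modulo $k$, and $n_i\ne0$ whenever $e_i\ne e_{i+1}$. The shift $\psi_a$ inserts $b$ after each $a$, and $B$ before each $A$. Its inverse inserts the inverse letters. Hence
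$$\psi_a^{\pm1}w=a^{e_1}b^{n_1\pm t_1}\cdots a^{e_k}b^{n_k\pm t_k},\qquad t_i=\tfrac12(e_i+e_{i+1}). \tag{3}$$
This word is cyclically reduced, because $t_i=0$ whenever $e_i\ne e_{i+1}$.

Any cyclic word $w$ has $|w|$ pairs of cyclically consecutive letters. Let $N_a$ count the pairs $aa,AA$, and let $N_b$ count the pairs $bb,BB$. Let $2\Delta$ be the number of pairs $ab,ba,AB,BA$ minus the number of pairs $aB,Ba,Ab,bA$. Then
$$|\psi_c^{\pm1}w|-|w|=N_c\pm\Delta\qquad\text{for }c\in\{a,b\}. \tag{4}$$

To check this for $c=a$, use (3). Each of the $N_a$ indices with $n_i=0$ contributes $1$ to the change in length. Every other index contributes $\pm t_i\operatorname{sgn}n_i$, and
$$\sum_i t_i\operatorname{sgn}n_i=\tfrac12\sum_i\bigl(e_i\operatorname{sgn}n_i+e_{i+1}\operatorname{sgn}n_i\bigr)=\Delta. \tag{5}$$
If $w$ is a power of $b$, both sides of (4) are zero. The case $c=b$ follows by interchanging $a$ and $b$, which does not change $\Delta$.

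### The height function

Length alone can be constant along arbitrarily long sequences of shifts. For example, $\psi_a^j(a^2B^n)=ab^jab^{j-n}$ has length $n+2$ for $0\le j\le n$. We break such ties with a strictly convex function of the exponents.

A *syllable* of a cyclic word is a maximal cyclic run of equal letters. Let $s(w)$ be the sum of the squares of the lengths of the syllables of $w$. Define the *height*
$$h(w)=\bigl(|w|,\ s(w)\bigr),$$
and order heights lexicographically. Height is invariant under $\Pi$, so it is defined on the vertices of $\Omega^*$.

**Lemma 2** (No peaks). *Let $\sigma\in\Sigma_+$ and $\tau\in\Sigma_-$, and suppose that $\sigma w\ne w$. Then $h(\sigma w)>h(w)$ or $h(\tau w)>h(w)$.*

*Proof.* Interchanging $a$ and $b$ if necessary, assume that $\sigma=\psi_a$. Write $\tau=\psi_c^{-1}$ with $c\in\{a,b\}$. Since $\sigma w\ne w$, the word $w$ has the form (2), and some $t_i$ is nonzero.

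Suppose that $h(\sigma w)\le h(w)$ and $h(\tau w)\le h(w)$. By (4),
$$N_a+\Delta\le0\qquad\text{and}\qquad N_c-\Delta\le0.$$
As $N_a,N_c\ge0$, this forces $N_a=N_c=\Delta=0$. The words $w,\sigma w,\tau w$ therefore have equal lengths, so $s(\sigma w)\le s(w)$ and $s(\tau w)\le s(w)$.

Since $N_a=0$, we have $s(w)=k+\sum n_i^2$. By (3), we also have $s(\psi_a^{\pm1}w)\ge k+\sum(n_i\pm t_i)^2$. Putting $M=\sum n_it_i$, we obtain
$$s(\psi_a^{\pm1}w)-s(w)\ \ge\ \sum t_i^2\pm2M\ >\ \pm2M.$$
The upper sign gives $M<0$. If $c=a$, the lower sign gives $M>0$. If $c=b$, then $N_a=N_b=0$, so every $n_i$ is $\pm1$, and (5) gives $M=\Delta=0$. Both cases are contradictions. ∎

### Proof of part 1

Let $I$ be the bipartite graph that joins each vertex of $\Omega^*$ to the cells containing it. We claim that $I$ is a forest.

Suppose that $I$ has a cycle. Among the vertices of $\Omega^*$ on it, choose $w^*$ of greatest height. By Lemma 1, the two cells next to $w^*$ on the cycle are $C_+(w)$ and $C_-(w)$. Each of them contains a vertex of the cycle other than $w^*$, and that vertex has height at most $h(w)$. This contradicts Lemma 2 and proves the claim.

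Now take a cycle of $\Omega^*$, and for each of its edges choose a cell containing both endpoints. Suppose that two consecutive edges, meeting at $v$, receive different cells. These two cells are adjacent to $v$ in $I$, and the rest of the cycle connects them in $I-v$. This is impossible in a forest. So the whole cycle lies in one cell, and has length three. ∎

## 3. The metric bounds

In this section $\gamma$ is one side of a geodesic triangle, and $P$ is the union of the other two sides. For lower bounds we use *bigons*, that is, pairs of geodesics with the same endpoints. A bigon becomes a geodesic triangle when a third corner is marked on one of its sides.

### Proof of part 2

By part 1, every cycle of $Y$ has length three. Suppose that $z\in\gamma\setminus P$. The component of $\gamma\setminus P$ containing $z$ is an arc with distinct ends in $P$. Together with a simple path in $P$ between those ends, it forms a cycle.

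If $Y$ is a tree, no such $z$ can exist, so $\delta(Y)=0$. Otherwise the arc is a geodesic on a cycle of length three. It therefore has length at most $3/2$, and $d(z,P)\le3/4$.

Conversely, a cycle of length three is isometrically embedded, since its vertices are pairwise adjacent. Two complementary semicircles of it form a bigon, and the midpoint of one is at distance $3/4$ from the other. ∎

### Induced cycles and thin triangles

**Lemma 3.** *Let $Y$ be a connected simple graph and let $D\ge1$. Suppose that any two vertices on an induced cycle of length at least four are at distance at most $D$ in $Y$. Then $\delta(Y)\le1+D/2$.*

*Proof.* Let $z\in\gamma$. We may assume that $d(z,P)>1$, so $z$ is more than one unit from both ends of $\gamma$. Thus, if $x_0,\dots,x_n$ are the vertices of $Y$ on $\gamma$ in order, $z$ lies strictly between $x_0$ and $x_n$.

The set $S$ of vertices on $P$ spans a connected subgraph. Call a vertex *near* if it lies in $S$ or has a neighbour in $S$. The side $\gamma$ starts either at $x_0$ or inside an edge incident with $x_0$. In the second case, $P$ must leave that edge through one of its endpoints. So $x_0$ is near, and likewise $x_n$ is near.

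We can therefore choose near vertices $x_i,x_j$, with $i<j$, such that $z$ lies on the subpath $x_i\cdots x_j$ and no interior vertex of this subpath is near. It suffices to show that $j-i\le D$, since then $z$ is within $D/2$ of a near vertex.

This is clear if $j-i=1$. Otherwise $x_{i+1}$ and $x_{j-1}$ are not near, so $x_i$ and $x_j$ lie outside $S$ and have neighbours in $S$. Take a shortest path from $x_i$ to $x_j$ with all its interior vertices in $S$. Neither this path nor the geodesic $x_i\cdots x_j$ has a chord. Their interiors are disjoint and are joined by no edge, because $x_{i+1},\dots,x_{j-1}$ are not near. So their union is an induced cycle of length at least four, and $j-i=d(x_i,x_j)\le D$. ∎

### Proof of the upper bounds in part 3

Let $Z$ be an induced cycle of $\Omega$ of length at least four. Since fibres are cliques, $Z$ meets each fibre in at most two vertices, and two such vertices are consecutive on $Z$. The image of $Z$ in $\Omega^*$ is therefore an edge or a cycle. By part 1, $Z$ lies in at most three fibres, and these are pairwise adjacent in $\Omega^*$.

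In particular, $Z$ has length at most six. Induced cycles of an induced subgraph are induced in $\Omega$. So Lemma 3 applies with $D=3$ to every component of every induced subgraph, and gives $\delta\le5/2$.

If $u^*$ and $v^*$ are adjacent, Lemma 1 gives a shift $\sigma$ with $(\sigma u)^*=v^*$. Hence $d_\Omega(u,v)\le2$. So Lemma 3 applies with $D=2$ to every whole component of $\Omega$, and gives $\delta\le2$. ∎

## 4. Sharpness

One configuration gives both lower bounds in part 3. Consider the following ten cyclic words, listed with their exponent sums $(p,q)$ in $a$ and $b$.

| | $v_0$ | $v_1$ | $v_2$ | $v_3$ | $v_4$ | $v_5$ |
|---|---|---|---|---|---|---|
| word | $AB$ | $A^2B$ | $A^3B$ | $a^3b$ | $a^2BaB$ | $a^3Ba^2B$ |
| $(p,q)$ | $(-1,-1)$ | $(-2,-1)$ | $(-3,-1)$ | $(3,1)$ | $(3,-2)$ | $(5,-2)$ |

| | $u_0$ | $u_1$ | $u_2$ | $u_3$ |
|---|---|---|---|---|
| word | $ab$ | $ab^2$ | $a^2bab$ | $a^3ba^2b$ |
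| $(p,q)$ | $(1,1)$ | $(1,2)$ | $(3,2)$ | $(5,2)$ |

We claim that they induce the following subgraph $H$ of $\Omega$.

```
v0 --- v1 --- v2 --- v3 --- v4 --- v5
|      |                    |      |
u0 --- u1 ----------------- u2 --- u3
```

The four vertical edges and $v_2v_3$ come from signed permutations. The other edges are
$$v_0\xrightarrow{\psi_b}v_1\xrightarrow{\psi_b}v_2,\qquad v_3\xrightarrow{\psi_a^{-1}}v_4\xrightarrow{\psi_b^{-1}}v_5,\qquad u_0\xrightarrow{\psi_a}u_1\xrightarrow{\psi_b}u_2\xrightarrow{\psi_b}u_3.$$

A signed permutation preserves the unordered pair $\{|p|,|q|\}$, so there are no further permutation edges. A shift sends $(p,q)$ to $(p\pm q,q)$ or $(p,q\pm p)$. The only undrawn pairs that agree in a coordinate are $v_0v_2$, $u_1u_3$, $u_0v_3$ and $u_2v_3$, and none of them is related in this way. This proves the claim. Since $u_0=\psi_a(a)$, the graph $H$ lies in $\Omega_a$.

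**The constant $5/2$.** The paths $v_0v_1v_2v_3v_4v_5$ and $v_0u_0u_1u_2u_3v_5$ are geodesics of length five in $H$. The midpoint of $v_2v_3$ is at distance $5/2$ in $H$ from the second path. With the upper bound, this gives $\delta(H)=5/2$.

**The constant $2$.** Since $u_0\xrightarrow{\psi_b}a^2b\xrightarrow{\psi_b}v_3$, the graph $\Omega_a$ contains the two paths
$$u_0,\ a^2b,\ v_3,\ v_4,\ v_5\qquad\text{and}\qquad u_0,\ u_1,\ u_2,\ u_3,\ v_5,$$
both of length four. To see that they are geodesics, call $\max(|p|,|q|)$ the *norm* of $(p,q)$. A vertex within distance one of $u_0$ has one of the vectors
$$(\pm1,\pm1),\quad(1,0),\quad(0,1),\quad(1,2),\quad(2,1).$$
So a vertex within distance two of $u_0$ has norm at most $3$. The only vector of norm at most $3$ within one move of $(5,-2)$ is $(3,-2)$. The only vector of norm at most $2$ within one move of $(3,-2)$ is $(1,-2)$, which is not in the list. Hence $d_\Omega(u_0,v_5)\ge4$, and the two paths form a bigon.

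Because $H$ is induced, $v_3$ is neither equal nor adjacent in $\Omega$ to any vertex of the second path. It is therefore at distance at least two from that path. With the upper bound, this gives $\delta(\Omega_a)=2$, and the proof of the theorem is complete. ∎
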